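\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ci}{{\cal I}}
\newcommand{\ck}{{\cal K}}
\newcommand{\cg}{{\cal G}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bZero}{\boldsymbol{0}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tS}{\tilde S}
\newcommand{\FF}{\mathrm{FF}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{First-Fit in an infinite server system with packing constraints:\\ the large-scale limit and its optimality gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
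\maketitle

\begin{abstract}
Customers of several types arrive as Poisson processes to an infinite row of servers ranked $1,2,3,\ldots$. A server can hold several customers, subject to general packing constraints, and each customer leaves after an exponential time. We study First-Fit, which places every arrival into the lowest-ranked server that can take it, in steady state, as the mean number of customers goes to infinity. Whether this algorithm asymptotically minimizes the number of servers in use was left open in previous work.

We show that it does not, and describe what it does instead. For arbitrary packing constraints the servers split into consecutive zones, each packed so that no sequence of one-for-one exchanges makes room for another customer. For one-dimensional packing, and more generally when the types are ordered by size, the scaled state has a deterministic limit, in which each server holds as many as possible of the customers not accommodated to its left. In this case First-Fit is asymptotically optimal for all loads if and only if nothing can be gained by mixing types in a server. For $d$-dimensional vector packing, the worst-case ratio of its steady-state cost to the optimum lies between $d+11/18$ and $d+7/10$.
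\end{abstract}

\section{Introduction}

\subsection{Motivation and main results (informally)}

This paper is about the placement of virtual machines into the physical machines of a data center, in the stochastic model of \cite{St2024}. Customers (virtual machines) of type $i$ arrive at rate $\lambda_i r$ and stay for an exponential time with mean $1/\mu_i$. On arrival each is assigned, once and for all, to one of the servers (physical machines), which are ranked $1,2,3,\ldots$ from left to right. Packing constraints prescribe which combinations of customers may share a server. The costs of interest are the steady-state number $Q$ of occupied servers and the highest rank $U\ge Q$ of an occupied server. As $r\to\infty$, no algorithm can bring $Q/r$ below the value $q^*$ of a linear program. An algorithm that attains this value is called asymptotically optimal.

Stolyar \cite{St2024} showed that certain randomized algorithms achieve $U/r\Rightarrow q^*$. He left open, with some doubt about a positive answer, whether the same holds for the most natural algorithm on ranked servers: place each customer into the left-most server that can take it. He calls this algorithm Greedy-FF. It is the First-Fit algorithm of bin packing, and we use the latter name.

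The answer is negative. Take servers of capacity $1$ and two equally loaded types, with sizes $1/3$ and $2/3$. An optimal packing pairs small customers with large ones. Without departures, First-Fit on a random list finds this packing, up to a vanishing fraction of the servers \cite{CJSW}. With departures, the small customers take over the left end, three to a server, and almost every large customer ends up alone. Both $Q/r$ and $U/r$ converge to $\frac43q^*$.

This example is an instance of a general description of the steady state. Call a type \emph{active} at a location if a positive fraction of its arrivals travel past that location. Our main contributions are these.
\begin{itemize}
\item[(i)] For arbitrary packing constraints, almost every server holds only types that are active at its location. It has no room for another active customer, and no sequence of one-for-one exchanges with active customers can create such room (Theorem~\ref{th-general}).
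\item[(ii)] Under a connectivity condition, the scaled state converges to a deterministic limit, and $Q/r$ and $U/r$ converge to the same constant $q^{\FF}$. This also gives the limiting blocking probabilities of First-Fit with finitely many servers (Theorem~\ref{th-unique}).
\item[(iii)] The condition holds whenever the types are ordered by size, in particular in one dimension. Then each server holds the largest possible \emph{number} of active customers. First-Fit is asymptotically optimal for all loads if and only if it is always optimal to keep different types in different servers (Theorem~\ref{th-ordered}).
\item[(iv)] For $d$-dimensional vector packing, the worst-case ratio of the steady-state cost to $q^*r$ is between $d+11/18$ and $d+7/10$. For $d=1$ it is between $1.611$ and $1.692$ (Theorem~\ref{th-vector}).
\end{itemize}

\begin{remark}
The main difficulty is to exclude oscillations. When a customer leaves a server, several types compete for its place. The outcome is decided in time of order $1/r$ and depends on all the servers to the left. So the mix of customers on the left could conceivably oscillate, switching the flows to the right on and off, and then (i) would fail. We do not use a Lyapunov function. We show that the outcome probabilities depend on the state to the left with modulus of continuity $z\log(1/z)$, and apply Osgood's uniqueness criterion in the location variable.
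\end{remark}

\subsection{Previous work}

Asymptotically optimal algorithms for the model without ranks are given in \cite{St2013,StZh2015,StZh2021,St2017}, in \cite{GZS} for a randomized variant of Best-Fit, and in \cite{HXW} for a more general model. Ranks were added in \cite{St2024}. We borrow from there the argument that bounds $U$ by waiting for the far servers to empty. When a server holds only one customer, First-Fit is the classical M/M/$\infty$ system with ranked servers, and it is asymptotically optimal \cite{Kosten,CKS,Aldous}. We know of no earlier description of its large-scale steady state under non-trivial packing constraints.

The closest result is that of Ernst, Stolyar and Wang \cite{ESW} on first-fit storage allocation, where items are intervals on a half-axis and there are no bins. For discrete size distributions they prove that the items sort themselves by size and leave no gaps. The left-to-right induction, and the idea that small customers displace large ones, are present in their work. In their limit each location is used by a single type. In ours, several types may coexist, in proportions determined by a fast auxiliary process. The separation of time scales is in the spirit of Hunt and Kurtz \cite{HK}, although we do not use their theorem.

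Without departures, the asymptotic worst-case ratio of First-Fit in dimension $d$ is $d+7/10$ \cite{GGJY}. With adversarial departures it is larger \cite{CGJ}. We use the bound of \cite{GGJY} and the harmonic weight inequality of \cite{BC,LL}. Instances with sizes just above unit fractions are standard in that literature.

\subsection{Basic notation used throughout the paper}

The $i$-th unit vector is $\be_i$, and $|\bk|=\sum_ik_i$. For a finite set, $|\cdot|$ is its cardinality, and for an interval it is its length. The symbol $\triangle$ denotes symmetric difference, and $\Rightarrow$ denotes convergence in distribution. The time argument $\infty$ refers to steady state. The letters $C$ and $\gamma$ stand for positive constants that may change from line to line.

\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} gives the model and Section~\ref{sec-results} states the results. Section~\ref{sec-aux} studies an auxiliary matching system, which describes the competition for vacated places. Theorems~\ref{th-general} and \ref{th-unique} are proved in Section~\ref{sec-main-proof}, and Theorems~\ref{th-ordered} and \ref{th-vector} in Section~\ref{sec-ratios}. Section~\ref{sec-discussion} lists what remains open.

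\section{Model}
\label{sec-model}

The customer types are $i\in\ci=\{1,\ldots,I\}$. Type $i$ arrives as a Poisson process of rate $\lambda_ir$ and has exponential service times with mean $1/\mu_i$, where $\lambda_i,\mu_i>0$. All arrival processes and service times are independent. Put $\rho_i=\lambda_i/\mu_i$. By rescaling $r$, we assume $\sum_i\rho_i=1$.

The \emph{configuration} of a server is the vector $\bk=(k_1,\ldots,k_I)$ of its numbers of customers of each type. The feasible configurations form a finite set $\bar\ck$. It contains every $\be_i$, and it is monotone: removing a customer from a feasible configuration gives a feasible one. We write $\ck=\bar\ck\setminus\{\bZero\}$ and
$$
\kappa=\max_{\bk\in\bar\ck}|\bk|,\qquad \bar\mu=\kappa\max_i\mu_i,\qquad \lambda=\sum_i\lambda_i .
$$
Customers never move between servers, and sharing a server does not affect their service times. Let $\bk_\ell(t)$ be the configuration at time $t$ of the server with rank $\ell$. The \emph{location} of this server is $\ell/r$.

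\begin{definition}[First-Fit]
A type $i$ customer arriving at time $t$ is placed into the server with the smallest rank $\ell$ such that $\bk_\ell(t-)+\be_i\in\bar\ck$.
\end{definition}

The system is a countable Markov chain that regenerates when it empties, so it has a unique stationary distribution. For every $N$, the first $N$ servers evolve on their own. They form the loss system with $N$ servers under First-Fit.

Let $Q^r(t)$ be the number of occupied servers and $U^r(t)$ the highest rank of an occupied server. The benchmark is
\begin{equation}\label{eq-lp}
q^*=\min\Big\{\sum_{\bk\in\ck}\xi_{\bk}\ :\ \xi_{\bk}\ge0,\ \ \sum_{\bk\in\ck}k_i\xi_{\bk}=\rho_i\ \ \forall i\Big\}.
\end{equation}

Two kinds of constraints get special attention. In \emph{$d$-dimensional vector packing}, type $i$ has a non-zero size $\bsig_i\in[0,1]^d$, and $\bk$ is feasible if no coordinate of $\sum_ik_i\bsig_i$ exceeds $1$. The constraints are \emph{ordered} if, for $i<j$, replacing a type $j$ customer by a type $i$ customer preserves feasibility. One-dimensional packing is ordered, once the types are numbered by increasing size.

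\section{Main results}
\label{sec-results}

For $A\subseteq\ci$, let $\bar\ck_A$ be the set of feasible configurations that use only types in $A$. A configuration $\bk$ is \emph{$A$-full} if $\bk+\be_i\notin\bar\ck$ for all $i\in A$. Two members of $\bar\ck_A$ are \emph{neighbors} if one is obtained from the other by exchanging one customer for another. The connected components of the resulting graph are the \emph{$A$-classes}. A class is \emph{saturated} if all its members are $A$-full. The members of saturated classes are called \emph{$A$-stable}. The only $\emptyset$-stable configuration is $\bZero$.

We describe the state by
$$
P^r_{\bk}(t,x)=\frac1r\,\big|\{\ell\le xr:\ \bk_\ell(t)=\bk\}\big|,\qquad \bk\in\bar\ck,\quad x\in[0,2].
$$
Locations beyond $2$ will turn out not to matter. A \emph{profile} is a measurable function $p$ from $[0,2]$ to the probability vectors on $\bar\ck$. We put
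$$
\|P^r(t)-p\|=\max_{\bk}\sup_{x\le2}\Big|P^r_{\bk}(t,x)-\int_0^xp_{\bk}(u)\,du\Big| .
$$
The \emph{residual loads} and the \emph{active set} of a profile at location $x$ are
$$
b_i(x)=\rho_i-\int_0^x\sum_{\bk}k_ip_{\bk}(u)\,du,\qquad A(x)=\{i:\ b_i(x)>0\}.
$$

\begin{definition}
A profile is \emph{greedy} if, for almost every $x$, the vector $p(x)$ is concentrated on $A(x)$-stable configurations. Its \emph{length} is $q(p)=\inf\{x:A(x)=\emptyset\}$.
\end{definition}

In a greedy profile the servers to the left of $q(p)$ are occupied, those to the right are empty, and $b_i(q(p))=0$ for all $i$. Hence $q^*\le q(p)\le1$. The interval $[0,q(p))$ splits into at most $I$ zones on which $A(x)$ is constant. Let $\cg$ be the set of greedy profiles, and let $q_-$ and $q_+$ be the infimum and the supremum of their lengths.

\begin{thm}\label{th-general}
For arbitrary packing constraints, as $r\to\infty$,
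$$
\inf_{p\in\cg}\|P^r(\infty)-p\|\Rightarrow0 .
$$
Moreover, for every $\delta>0$,
$$
\pr\{q_--\delta\le Q^r(\infty)/r\le U^r(\infty)/r\le q_++\delta\}\to1 .
$$
\end{thm}

\begin{thm}\label{th-unique}
Suppose that for every $A\subseteq\ci$ only one $A$-class is saturated. Then there is a greedy profile $p^{\FF}$, with length $q^{\FF}$, such that
$$
\|P^r(\infty)-p^{\FF}\|\Rightarrow0,\qquad Q^r(\infty)/r\Rightarrow q^{\FF},\qquad U^r(\infty)/r\Rightarrow q^{\FF}.
$$
For almost every $x$, we have $p^{\FF}_{\bk}(x)>0$ for all $A(x)$-stable $\bk$. In the loss system with $\lfloor xr\rfloor$ servers, $x\in(0,2]$, the steady-state blocking probability of type $i$ converges to $b_i(x)/\rho_i$.
\end{thm}

The proof identifies $p^{\FF}$. It is determined, from left to right, as the time-independent solution of equation \eqref{eq-ode} below.

Let $m_i$ be the largest number of type $i$ customers that fit into one server.

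\begin{thm}\label{th-ordered}
Suppose the constraints are ordered. Then Theorem~\ref{th-unique} applies, and the following hold.

(i) For $x<q^{\FF}$ the active set has the form $A(x)=\{i(x),\ldots,I\}$. The $A(x)$-stable configurations are the members of $\bar\ck_{A(x)}$ with the largest possible number of customers, namely $m_{i(x)}$.

(ii) We have $q^{\FF}\le\sum_i\rho_i/m_i$, with equality if
\begin{equation}\label{eq-sep}
(m_i-1)\be_i+\be_j\notin\bar\ck\quad\text{for all } i<j .
\end{equation}

(iii) We have $q^{\FF}=q^*$ for all arrival and service rates if and only if $\sum_ik_i/m_i\le1$ for all $\bk\in\ck$.
\end{thm}

The sum $\sum_i\rho_i/m_i$ is the cost of keeping different types in different servers. The condition in (iii) says that doing so is optimal for all loads. In the example of the introduction \eqref{eq-sep} holds, so $q^{\FF}=1/6+1/2$, while $q^*=1/2$.

Let $h_\infty=\sum_{j\ge1}1/(t_j-1)=1.69103\ldots$, where $t_1=2$ and $t_{j+1}=t_j(t_j-1)+1$.

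\begin{thm}\label{th-vector}
For $d$-dimensional vector packing, $q_+\le(d+7/10)\,q^*$. For $d=1$ we also have $q^{\FF}\le h_\infty q^*$. Conversely, for every $d\ge1$ and $\delta>0$ there is an ordered $d$-dimensional instance with $q^{\FF}\ge(d+11/18-\delta)\,q^*$.
\end{thm}

\section{An auxiliary matching system}
\label{sec-aux}

This section studies an idealized model in which every departure opens a place for exactly one arrival. Its time variable $s$ corresponds to the time $s/r$ of the original system.

\subsection{Streams and holes}

A \emph{stream} is a set of arrivals, each with a time and a type. The times are distinct, and finitely many fall in any bounded interval. A \emph{hole} is a triple $(s,x,\bc)$ of a birth time, a location $x\in[0,2]$ and a configuration $\bc\in\bar\ck$. Type $i$ is \emph{compatible} with the hole, or with $\bc$, if $\bc+\be_i\in\bar\ck$. The \emph{target} of the hole in a stream $S$ is the first compatible arrival of $S$ after time $s$. To \emph{apply} the hole to $S$ is to delete its target, if there is one. The following is a standard property of greedy matching.

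\begin{lem}\label{lem-lip}
Let $S$ and $S'$ be subsets of a finite stream. Applying the same hole to both does not increase $|S\triangle S'|$.
\end{lem}

\begin{proof}
If the targets differ, the earlier one (or the only one) belongs to just one of the streams. Its deletion reduces $|S\triangle S'|$ by one, and the other deletion adds at most one.
\end{proof}

An \emph{input} $\omega$ consists of a stream and a set of holes, finite on bounded time intervals. The \emph{matching system} applies the holes to the stream in increasing order of location, with ties broken by birth time. Let $\tS^x$ be the stream that remains after all holes with locations at most $x$ have been applied. The part of $\tS^x$ before time $s$ depends only on the input before $s$, so the definition also makes sense on an infinite time axis. By Lemma~\ref{lem-lip}, adding or removing one element of the input changes each $\tS^x$ by at most one arrival.

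For a stream $S$, an interval $w$ of length $n\ge1$, and $L\ge1$, we use the following quantities.
\begin{itemize}
\item $N_i(S,w)$ is the number of type $i$ arrivals of $S$ in $w$.
\item $\Theta_{\bc,i}(S,w)$ is the fraction of times $s\in w$ for which the first $\bc$-compatible arrival of $S$ after $s$ lies in $w$ and has type $i$.
\item $\Gamma_{\bc,L}(S,w)$ is the fraction of times $s\in w$ for which $(s,s+L]\cap w$ contains no $\bc$-compatible arrival of $S$.
\end{itemize}
If $(s,s+L]\cap w$ contains a compatible arrival of $S'$ and no point of $S\triangle S'$, then the first compatible arrival after $s$ is the same in $S$ and $S'$. Therefore
\begin{equation}\label{eq-compare}
|\Theta_{\bc,i}(S,w)-\Theta_{\bc,i}(S',w)|\le\frac Ln\,|(S\triangle S')\cap w|+\Gamma_{\bc,L}(S',w).
\end{equation}

Next, let $R_\eta(w)$ count the arrivals of the input in $w$ that come within time $\eta$ of the preceding arrival or of the start of $w$. Every other arrival in $w$ is preceded by an arrival-free interval of length $\eta$. So, for any subset $S$ of the input stream and any $i$ compatible with $\bc$,
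\begin{equation}\label{eq-lower}
\Theta_{\bc,i}(S,w)\ge\frac\eta n\,[N_i(S,w)-R_\eta(w)].
\end{equation}
For Poisson arrivals of total rate $\lambda$ we have $\E R_\eta(w)\le\lambda(1+\lambda)\eta n$. If the mean of $N_i(S,w)/n$ is at least $\beta/2$, then with $\eta=\beta/[4\lambda(1+\lambda)]$ the mean of the right side of \eqref{eq-lower} is at least
\begin{equation}\label{eq-theta0}
\theta_0=\beta^2/[16\lambda(1+\lambda)] .
\end{equation}

\subsection{Poisson input}

An \emph{intensity} is a measurable function $\nu(x,\bc)\ge0$ with $\sum_{\bc}\nu(x,\bc)\le\bar\mu$. Under the law $\pr_\nu$, the input lives on times $s\ge0$. Type $i$ arrivals are Poisson with rate $\lambda_i$, and the holes form an independent Poisson process with intensity $\nu(x,\bc)\,ds\,dx$.

A family of random variables $Y(s,L)$, $s\ge0$, $L\ge1$, is \emph{negligible} if for each $\eta>0$ there are $C$ and $\gamma$ such that
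$$
\pr_\nu\{|Y(s,L)|>\eta L\}\le Ce^{-\gamma L}\quad\text{for all } s,L .
$$
Write $N^x_i(s,L)=N_i(\tS^x,[s,s+L))$.

\begin{lem}\label{lem-busy}
Let $u<v$, and suppose that $N^u_i(s,L)-\beta L$ is negligible, with $\beta>\bar\mu(v-u)$. Let $s^-$ be the time of the last type $i$ arrival of $\tS^v$ before $s$, or $0$ if there is none. Then
$$
\pr_\nu\{s-s^-\ge L\}\le Ce^{-\gamma L},
$$
where the constants depend neither on $s$ nor on the values of $\nu$ beyond location $u$.
\end{lem}

\begin{proof}
Consider an $i$-compatible hole born before $s^-$ at a location at most $v$. It did not delete the arrival at $s^-$, so its target is earlier than $s^-$. Hence all type $i$ arrivals of $\tS^u$ in $(s^-,s)$ are deleted by holes born in $(s^-,s)$ at locations in $(u,v]$. If $j<s-s^-\le j+1$ for an integer $j\ge1$, then $N^u_i(s-j,j)$ is at most the number of holes born in $[s-j-1,s)$ at these locations. The latter is Poisson with mean at most $\bar\mu(v-u)(j+1)$. This event has probability at most $Ce^{-\gamma j}$, and we sum over $j\ge L-1$.
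\end{proof}

Let $V^x(s,L)$ be the number of arrivals in $[s,s+L)$ deleted by holes born before $s$ at locations at most $x$. We call these holes \emph{old}. The next lemma needs no stability assumption: holes may accumulate, but the old ones delete few arrivals.

\begin{lem}\label{lem-ld}
For every intensity $\nu$ and every $x$, the family $V^x$ is negligible. The limits $\beta_i(\nu,x)=\lim_{L\to\infty}\E_\nu N^x_i(0,L)/L$ exist, and $N^x_i(s,L)-\beta_i(\nu,x)L$ is negligible.
\end{lem}

\begin{proof}
We first show that, for a given $x$, the first assertion implies the others. Let $N'(s,L)$ be the analogue of $N^x_i(s,L)$ for the system that uses only the input in $[s,s+L)$. By Lemma~\ref{lem-lip}, the two differ by at most $V^x(s,L)$. The variable $N'(s,L)$ has the law of $N^x_i(0,L)$, and it changes by at most one when an input point is added or removed. Given the number of input points, McDiarmid's bounded differences inequality \cite{McD} applies to it. Its conditional mean is a $1$-Lipschitz function of that number, which is Poisson with mean $O(L)$. So $N'(s,L)-\E_\nu N^x_i(0,L)$ is negligible.

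Since $V^x$ is negligible and bounded by the number of arrivals,
\begin{equation}\label{eq-meanV}
\sup_s\E_\nu V^x(s,L)=o(L).
\end{equation}
Splitting $[0,L')$ into intervals of length $L$, we see that all limit points of $\E_\nu N^x_i(0,L')/L'$ are within $o(1)$ of $\E_\nu N^x_i(0,L)/L$ as $L\to\infty$. So the limit exists, and the last assertion follows.

Now suppose that $V^u$ is negligible, and let $v>u$. Consider the type $i$ arrivals in $[s,s+L)$ deleted by old holes with locations in $(u,v]$. Their number is at most $N^u_i(s,L)$. It is also at most the number of holes born in $(s^-,s)$ at these locations, which is negligible by Lemma~\ref{lem-busy} if $\beta_i(\nu,u)>\bar\mu(v-u)$. Therefore
$$
V^v(s,L)\le L\sum_{i:\ \beta_i(\nu,u)\le\bar\mu(v-u)}\beta_i(\nu,u)\ +\ \text{a negligible family}.
$$
We have $V^0=0$, and $V^x$ is non-decreasing in $x$. Let $x^*$ be the supremum of those $x$ for which $V^x$ is negligible. The sum above is at most $I\bar\mu(v-u)$, so taking $v=x^*$ and $u\uparrow x^*$ shows that $V^{x^*}$ is negligible. If $x^*<2$, take $u=x^*$. For $v$ close enough to $u$ the sum is zero, contradicting the definition of $x^*$.
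\end{proof}

From now on $n$ ranges over powers of $2$. Put $\varphi(z)=z\log(2+1/z)$ and $\varphi(0)=0$. This function is increasing, and $\int_0^1dz/\varphi(z)=\infty$.

\begin{lem}\label{lem-theta}
Fix an intensity $\nu^0$ on $[0,x_0]$ for which $A=\{i:\beta_i(\nu^0,x_0)>0\}$ is non-empty, and let $\beta=\min_{i\in A}\beta_i(\nu^0,x_0)$. Let $y=x_0+\veps\le2$, where $0<\veps\le\beta/(2\bar\mu)$. There are constants $C$ and $\gamma$ such that the following hold for all intensities $\nu,\nu'$ that equal $\nu^0$ on $[0,x_0]$, all $x,x'\in[x_0,y]$, and all $\bc$ compatible with some type in $A$.

(a) $\E_\nu\Gamma_{\bc,L}(\tS^x,[0,n))\le Ce^{-\gamma L}+L/n$.

(b) The limits $\theta_{\bc,i}(\nu,x)=\lim_n\E_\nu\Theta_{\bc,i}(\tS^x,[0,n))$ exist and sum to $1$ over $i$. They are at least $\theta_0$ for compatible $i\in A$, and zero for all other $i$.

(c) $|\theta_{\bc,i}(\nu,x)-\theta_{\bc,i}(\nu',x')|\le C\varphi(z)$, where $z=|x-x'|+\int_0^x\sum_{\bc'}|\nu(u,\bc')-\nu'(u,\bc')|\,du$.
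\end{lem}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem-busy} and \ref{lem-ld} with $u=x_0$ and $v=y$, since $\tS^x\supseteq\tS^y$.

For (b), split $[0,n')$ into intervals of length $n$. On each, compare $\tS^x$ with the stream of the system that uses only the input of that interval. The argument for \eqref{eq-compare} shows that the expectations for $n'$ and $n$ differ by at most
$$
\frac Ln\sup_s\E_\nu V^x(s,n)+Ce^{-\gamma L}+\frac Ln .
$$
By \eqref{eq-meanV} they form a Cauchy sequence. The limits sum to one because $1-\Gamma_{\bc,L}\le\sum_i\Theta_{\bc,i}\le1$. For $i\notin A$, use $\Theta_{\bc,i}\le(L/n)N_i+\Gamma_{\bc,L}$ and $\beta_i(\nu,x)=0$. For compatible $i\in A$, use \eqref{eq-lower}, \eqref{eq-theta0} and $\beta_i(\nu,x)\ge\beta-\bar\mu\veps\ge\beta/2$.

For (c), couple the two inputs so that they share the arrivals and a Poisson set of holes with intensity $\min(\nu,\nu')$. By Lemma~\ref{lem-lip}, the two streams differ on $[0,n)$ in at most $Czn$ arrivals on average. By \eqref{eq-compare} and (a), the difference in question is at most $CLz+Ce^{-\gamma L}$ for every $L\ge1$. Take $L=1+\gamma^{-1}\log(2+1/z)$.
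\end{proof}

\section{Proof of Theorems~\ref{th-general} and \ref{th-unique}}
\label{sec-main-proof}

\subsection{Initial steps and general proof structure}

Let $\tau_r=(\log r)^2$. We consider the servers with locations at most $2$ during $[0,3\tau_r]$, with arbitrary initial states. Each server has its own independent Poisson clocks, which trigger its departures. Put $h_{\bc}(\bk)=k_j\mu_j$ if $\bk=\bc+\be_j$, and $h_{\bc}(\bk)=0$ if there is no such $j$. This is the rate at which a departure turns $\bk$ into $\bc$.

Let $S^x$ be the stream of arrivals that are not placed at locations at most $x$. The stream offered to server $\ell$ is $S^{\ell-}=S^{(\ell-1)/r}$. We regard a departure that leaves server $\ell$ in configuration $\bc$ as a hole with location $\ell/r$ and configuration $\bc$. If the next event at this server is an arrival, then that arrival is the target of the hole in $S^{\ell-}$.

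An \emph{$n$-window} is a time interval $[jn/r,(j+1)n/r)$, with $j$ an integer. Inside a window we speed up time by the factor $r$, and so identify the window with $[0,n)$. The arrivals and holes of a window $w$ form an input $\omega_w$. Let $\tS^x_w$ be the streams of the matching system with this input.

Let $D_w(x)$ count the following events in $w$ at locations at most $x$:
\begin{itemize}
\item departures for which the next event at the same server is another departure in $w$;
\item arrivals for which the preceding event at the same server is not a departure in $w$.
\end{itemize}
Then
\begin{equation}\label{eq-D}
|(S^x\cap w)\triangle\tS^x_w|\le D_w(x).
\end{equation}
Indeed, $S^x\cap w$ is obtained from the arrivals in $w$ by going through the servers in order of rank, and through the events at each server in order of time. The holes are applied just as in the matching system, except that those counted in $D_w(x)$ are skipped. In addition, the arrivals counted in $D_w(x)$ are deleted. So \eqref{eq-D} follows from Lemma~\ref{lem-lip}.

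We will take fluid limits defined on the whole time axis, and prove by induction on the location that they are constant in time. The induction step deals with a short block of servers. We show that the block holds only stable configurations (Lemma~\ref{lem-stable}), and that it is well approximated by the matching system (Lemma~\ref{lem-D}). It therefore obeys an averaged equation (Lemma~\ref{lem-ode}), whose solutions on the whole time axis are constant (Lemma~\ref{lem-osgood}).

\subsection{Fluid limits and related properties}

We use three countable families of martingales.

The first consists of counting processes minus their compensators. We take the arrivals of each type and, for rational $x$, the departures that turn $\bk$ into $\bc$ at locations at most $x$.

For the second, fix $n$. The finite inputs on $[0,n]$, viewed as counting measures, form a Polish space. Choose a countable convergence determining family of bounded continuous functions $\Phi$ on it. For each $\Phi$, take the partial sums over $n$-windows of $\Phi(\omega_w)$ minus its conditional expectation given the past before $w$.

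For the third, fix $n$, $\bc$, $i$ and a rational $x$. Let $g_\ell(t)$ indicate that the first $\bc$-compatible arrival of $S^{\ell-}$ after $t$ has type $i$ and lies in the same $n$-window as $t$. Take the partial sums over $n$-windows $w$ of
$$
\sum_{\ell\le xr}\Big[\sum_tg_\ell(t)-\int_wh_{\bc}(\bk_\ell(t))\,g_\ell(t)\,dt\Big],
$$
where the inner sum is over the times $t\in w$ at which server $\ell$ produces a hole with configuration $\bc$. Each bracket has zero mean given the past before $w$. This is because $S^{\ell-}$ is determined by the arrivals and the servers to the left of $\ell$, and so does not depend on the clocks of server $\ell$.

Each of these martingales has second moment $O(r\tau_r)$ at time $3\tau_r$. By Doob's inequality, its maximum absolute value divided by $r$ tends to zero in probability. So every subsequence of $r$ has a further subsequence along which, with probability one, all these maxima are $o(r)$. A sequence of sample paths with this property is called \emph{regular}.

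Take a regular sequence and any $t_r\in[\tau_r,2\tau_r]$, and move the time origin to $t_r$. Below, $T=[t_1,t_2]$ denotes a bounded time interval and $J$ an interval of locations. The total number of events in $T$ is at most $C|T|r+o(r)$. The number at locations in $J$ is at most $(\kappa+2\bar\mu|T|)|J|r+o(r)$. So along a subsequence the following limits exist.
\begin{itemize}
\item $P^r_{\bk}(t,x)\to\int_0^xp_{\bk}(t,u)\,du$, uniformly on compact subsets of $\R\times[0,2]$. The limit is Lipschitz, and $p(t,\cdot)$ is a profile.
\item The number of type $i$ arrivals in $T$ placed into servers with configuration $\bc$ and location in $J$, divided by $r$, tends to a limit $a_{\bc,i}(T\times J)$, for all $T$ and $J$.
\end{itemize}
We call such a limit a \emph{fluid sample path} (FSP), and always consider it together with the sequence that defines it. Put
$$
P_{\bk}(t,J)=\int_Jp_{\bk}(t,x)\,dx,\qquad \nu_t(x,\bc)=\sum_{\bk}p_{\bk}(t,x)h_{\bc}(\bk),\qquad \nu_t(J,\bc)=\int_J\nu_t(x,\bc)\,dx .
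$$
Each $\nu_t$ is an intensity. For a function $f$ of $n$-windows, write $\langle f\rangle_T=(n/r)\sum_{w\subseteq T}f(w)$. Let $\bk_\ell(w)$ be the configuration of server $\ell$ at the start of $w$. Let $F^n_{\bc,i}(T\times J)$ count the holes with configuration $\bc$ and location in $J$, born in $n$-windows inside $T$, whose target in the stream offered to their server has type $i$ and lies in the same window.

\begin{lem}\label{lem-fsp}
For every FSP the following hold as $r\to\infty$.

(a) In $T$ there are $\lambda_i|T|r+o(r)$ arrivals of type $i$. At locations in $J$ there are $r\int_Th_{\bc}(\bk)P_{\bk}(t,J)\,dt+o(r)$ departures that turn $\bk$ into $\bc$.

(b) Let $\Phi$ be a function of inputs on $[0,n)$ that grows at most linearly in the number of points, and is $\pr_\nu$-almost surely continuous for every intensity $\nu$. Then $\langle\Phi(\omega_w)\rangle_T\to\int_T\E_{\nu_t}\Phi\,dt$.

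(c) $\displaystyle\frac1rF^n_{\bc,i}(T\times J)=\Big\langle\frac1r\sum_{\ell/r\in J}h_{\bc}(\bk_\ell(w))\,\Theta_{\bc,i}(S^{\ell-},w)\Big\rangle_T+o(1)$.
\end{lem}

\begin{proof}
Parts (a) and (c) follow from the first and third families of martingales, with irrational endpoints of $J$ handled by approximation. In (c), replacing $\bk_\ell(t)$ by $\bk_\ell(w)$ changes the compensator by at most $\bar\mu n/r$ per event, which is $O(1)$ in total.

For (b), couple $\omega_w$, given the past, with a Poisson input in which each server keeps producing holes at the rates it had at the start of $w$. Only $O(n)$ servers have an event in $w$ on average, so the two inputs differ with probability $O(1/r)$. If the start of $w$ tends to $t$, the intensity measure of these Poisson holes converges weakly to that given by $\nu_t$. By the second family of martingales, the measures $\langle\delta_{\omega_w}\rangle_T$ converge weakly to $\int_T\pr_{\nu_t}\,dt$. By (a), the mean number of points converges as well. This gives uniform integrability, and hence (b).
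\end{proof}

All functions of $\omega_w$ used below satisfy the conditions of (b), because times and locations have densities under $\pr_\nu$. Also, if $w$ starts at time $t$, the weight $r^{-1}\sum_{\ell/r\in J}h_{\bc}(\bk_\ell(w))$ in (c) is uniformly close to the continuous function $\nu_t(J,\bc)$. So limits and lower bounds for non-negative window averages that hold on every interval $T$ carry over to the weighted averages.

\begin{prop}\label{prop-main}
Every FSP is constant in time, and its profile is greedy. Under the condition of Theorem~\ref{th-unique}, all FSPs have the same profile, and it has the positivity property stated there.
\end{prop}

\subsection{The induction step}

Fix an FSP. Call a location $x$ \emph{settled} if
\begin{itemize}
\item[(S1)] the restriction of $p(t,\cdot)$ to $[0,x]$ does not depend on $t$;
\item[(S2)] $p(t,u)$ is concentrated on $A(u)$-stable configurations for almost every $u\le x$;
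\item[(S3)] for every $T$, $\ \lim_{n\to\infty}\limsup_r\ r^{-1}\sum_{w\subseteq T}D_w(x)=0$, the sum being over $n$-windows.
\end{itemize}
The settled locations form an interval containing $0$. This interval is closed. For (S3), the reason is that the servers in $(x',x]$ have at most $(\kappa+2\bar\mu|T|)(x-x')r+o(r)$ events in $T$.

Let $x_0<2$ be settled, and put $A=A(x_0)$. By (S1) and Lemma~\ref{lem-fsp}(a), the stream $S^{x_0}$ has $\beta_i|T|r+o(r)$ type $i$ arrivals in $T$, where $\beta_i=\mu_ib_i(x_0)$. For $i\notin A$ we have $\beta_i=0$. The fluid amount of such a type in $(x_0,2]$ then decays exponentially at rate $\mu_i$. Being bounded on the whole time axis, it is zero. So beyond $x_0$ only configurations in $\bar\ck_A$ have positive mass, and only $o(r)$ events in $T$ involve types outside $A$. If $A=\emptyset$, it follows that the location $2$ is settled.

Assume from now on that $A\ne\emptyset$. By (S2) almost all servers to the left of $x_0$ are occupied, so $x_0\le1$. Put
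$$
\beta=\min_{i\in A}\beta_i,\qquad \veps=\frac\beta{8\kappa\bar\mu}\le\frac18,\qquad y=x_0+\veps,\qquad B=(x_0,y].
$$
We will show that $y$ is settled.

Let $\nu^0$ be the common restriction of the $\nu_t$ to $[0,x_0]$. By \eqref{eq-D}, (S3), Lemma~\ref{lem-fsp}(b) and Lemma~\ref{lem-ld},
\begin{equation}\label{eq-reg}
\lim_{n\to\infty}\limsup_r\frac1r\sum_{w\subseteq T}\big|N_i(S^{x_0},w)-\beta_i(\nu^0,x_0)\,n\big|=0 .
\end{equation}
Comparing the total counts gives $\beta_i(\nu^0,x_0)=\beta_i$. So Lemma~\ref{lem-theta} applies to all the $\nu_t$, with the present $A$, $\beta$ and $\veps$.

Given $T$, call a departure in $T$ \emph{refilled} if the next event at its server is an arrival in $T$. That arrival is called a \emph{refill}.

\begin{lem}\label{lem-stable}
For all $t$, we have $P_{\bk}(t,B)=0$ unless $\bk$ is $A$-stable. In any $T$, all but $o(r)$ departures from $B$ are refilled, and all but $o(r)$ arrivals into $B$ are refills.
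\end{lem}

\begin{proof}
\emph{Step 1: the block is full.} Fix $i\in A$, and let
$$
W_i(t)=\sum_{\bk}P_{\bk}(t,B)\max\{j:\ \bk+j\be_i\in\bar\ck\}.
$$
This is the fluid amount of type $i$ that could be added to $B$. Before scaling, a departure increases it by at most $\kappa$, no arrival increases it, and a type $i$ arrival into $B$ decreases it by one. While $W_i>0$, all type $i$ arrivals of $S^{x_0}$ are placed into $B$. So $W_i'\le-\beta+\kappa\bar\mu\veps<0$ almost everywhere on $\{W_i>0\}$. As $W_i$ is bounded on $\R$, it is identically zero.

Thus only $A$-full members of $\bar\ck_A$ have positive mass in $B$. Also, $B$ receives at most $\kappa\bar\mu\veps|T|r+o(r)$ type $i$ customers in $T$, so
\begin{equation}\label{eq-pass}
S^y\ \text{has at least}\ \beta|T|r/2-o(r)\ \text{type $i$ arrivals in}\ T .
\end{equation}

\emph{Step 2: departures are refilled.} After a departure of a type in $A$, the server is not $A$-full. If this departure is not refilled, then either the next event is a departure from a configuration that is not $A$-full, or the server is not $A$-full at time $t_2$. By Step 1 and Lemma~\ref{lem-fsp}(a), each of these happens $o(r)$ times in $B$. So all but $o(r)$ departures from $B$ are refilled. Hence the number of arrivals into $B$ that are not refills equals
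\begin{equation}\label{eq-extra}
r\sum_{\bk}|\bk|\,[P_{\bk}(t_2,B)-P_{\bk}(t_1,B)]+o(r)\ \le\ \kappa\veps r+o(r).
\end{equation}
A server that is $A$-stable at $t_1$ is in the same class at $t_2$, unless it has a departure that is not refilled or receives a type outside $A$. So the mass of each saturated class in $B$ is non-decreasing in time. Consequently, the total mass $u(t)$ in $B$ of the configurations that are not $A$-stable is non-increasing.

\emph{Step 3: every exchange has a positive rate.} Let $i\in A$ be compatible with $\bc$. For $\ell/r\in B$ we have $S^{\ell-}\supseteq S^y$. Take $n=1$. By \eqref{eq-lower}, \eqref{eq-theta0}, \eqref{eq-pass} and Lemma~\ref{lem-fsp}(b) applied to $R_\eta$,
$$
\liminf_r\Big\langle\min_{\ell/r\in B}\Theta_{\bc,i}(S^{\ell-},w)\Big\rangle_T\ge\theta_0|T|\quad\text{for every } T .
$$
A refilled hole is refilled by its target. So Step 2 and Lemma~\ref{lem-fsp}(c) give
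\begin{equation}\label{eq-flow}
a_{\bc,i}(T\times B)\ge\theta_0\int_T\nu_t(B,\bc)\,dt .
\end{equation}

\emph{Step 4: unsaturated classes have no mass.} For $\bk\in\bar\ck_A$, let $\bar a_{\bk}=\sum_{i:k_i>0}a_{\bk-\be_i,i}(\R\times B)$. This is the total fluid flow of arrivals, over all time, that bring a server of $B$ to configuration $\bk$. If $\bk$ is not $A$-full then, with $o(r)$ exceptions, such an arrival is followed at the same server by an arrival that is not a refill. By \eqref{eq-extra}, $\bar a_{\bk}\le\kappa\veps$.

Now let $\bk\in\bar\ck_A$ be $A$-full and have a neighbor $\bk'=\bk-\be_j+\be_i$ with $\bar a_{\bk'}<\infty$. By \eqref{eq-flow} with $\bc=\bk-\be_j$, we get $\int_\R P_{\bk}(t,B)\,dt<\infty$. Up to $o(r)$ events, servers leave $\bk$ only through departures. Therefore
$$
\bar a_{\bk}\le\veps+\bar\mu\int_\R P_{\bk}(t,B)\,dt<\infty .
$$
Every member of an unsaturated class is connected to a member that is not $A$-full. By induction along the connecting path, its mass is integrable over $\R$. So $u$ is non-negative, non-increasing and integrable over $\R$, and hence $u\equiv0$.

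The masses of the saturated classes are now non-decreasing with a constant sum, so they are constant. Since $|\bk|$ is constant on each class, the left side of \eqref{eq-extra} is $o(r)$.
\end{proof}

\begin{lem}\label{lem-D}
Property (S3) holds for $x=y$.
\end{lem}

\begin{proof}
Fix $T$ and a power of two $n_0$. For an $n_0$-window $v$, let $H(v)$ be the number of departures from $B$ in $v$, and put
$$
e(v)=\sum_{i\in A}|N_i(S^{x_0},v)-\beta_in_0|+\kappa\,[H(v)-2\bar\mu\veps n_0]^+,\qquad e^*(n_0)=\limsup_r\frac1r\sum_{v\subseteq T}e(v).
$$
By \eqref{eq-reg} and Lemma~\ref{lem-fsp}(b), $e^*(n_0)\to0$ as $n_0\to\infty$.

Fix $i\in A$, and call $v$ \emph{dry} if it has no type $i$ arrival of $S^y$. Consider a maximal run of $j$ dry windows in $T$, and suppose first that the window preceding it is also in $T$. At some moment in that window no server in $B$ can take type $i$. Each later departure from $B$ makes room for at most $\kappa$ customers of this type. During the run, all type $i$ arrivals of $S^{x_0}$ are placed into $B$. Therefore
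$$
j\beta n_0\le2\kappa\bar\mu\veps n_0(j+1)+\sum e(v),
$$
where the sum is over these $j+1$ windows. Since $2\kappa\bar\mu\veps=\beta/4$, this gives $j\beta n_0/2\le\sum e(v)$. For a run at the very start of $T$ the same holds with an additional term $o(r)$, because $W_i\equiv0$. Summing over the runs, there are at most $2e^*(n_0)r/(\beta n_0)+o(r)$ dry windows in $T$.

Let $n\ge n_0$. Call $v$ \emph{bad} if it is the last $n_0$-window of its $n$-window, or if the next $n_0$-window is dry for some $i\in A$. Suppose a customer of type $i\in A$ leaves a server in $B$ during a window that is not bad. A type $i$ arrival passes this server later in the same $n$-window, so the server has had another event by then.

By Lemma~\ref{lem-stable}, the sum $\sum_{w\subseteq T}[D_w(y)-D_w(x_0)]$ over $n$-windows is, up to $o(r)$, at most the number of refills that fall in a later $n$-window than their departure. By the previous paragraph, this is at most $o(r)$ plus the number of departures from $B$ in bad windows. Each $v$ has at most $2\bar\mu\veps n_0+e(v)$ such departures. Hence
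$$
\limsup_r\frac1r\sum_{w\subseteq T}[D_w(y)-D_w(x_0)]\le Ce^*(n_0)+C|T|\,n_0/n .
$$
Let $n\to\infty$ and then $n_0\to\infty$, and use (S3) for $x_0$.
\end{proof}

\begin{lem}\label{lem-ode}
There is a version of $p$ such that, for almost every $x\in B$, the function $p(\cdot,x)$ is absolutely continuous and, for every $A$-stable $\bk$ and almost every $t$,
\begin{equation}\label{eq-ode}
\frac{\partial}{\partial t}p_{\bk}(t,x)=\sum_{i:\,k_i>0}\nu_t(x,\bk-\be_i)\,\theta_{\bk-\be_i,i}(\nu_t,x)-p_{\bk}(t,x)\sum_jk_j\mu_j .
\end{equation}
\end{lem}

\begin{proof}
Let $\bc=\bk-\be_i$ with $\bk$ $A$-stable, and let $J=(u,v]\subseteq B$. Put $\delta_n=\limsup_rr^{-1}\sum_{w\subseteq T}D_w(y)$. By Lemma~\ref{lem-D}, $\delta_n\to0$.

The counts behind $a_{\bc,i}(T\times J)$ and $F^n_{\bc,i}(T\times J)$ differ by at most $\sum_{w\subseteq T}D_w(y)+o(r)$. For $\ell/r\in J$, \eqref{eq-D} shows that $S^{\ell-}\cap w$ differs from $\tS^u_w$ in at most $D_w(y)+H_w(J)$ arrivals, where $H_w(J)$ is the number of holes in $w$ with locations in $J$. We insert \eqref{eq-compare}, with $S'=\tS^u_w$, into Lemma~\ref{lem-fsp}(c). Using Lemma~\ref{lem-fsp}(a),(b) and Lemma~\ref{lem-theta}(a), we obtain
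\begin{multline*}
\Big|a_{\bc,i}(T\times J)-\int_T\nu_t(J,\bc)\,\E_{\nu_t}\Theta_{\bc,i}(\tS^u,[0,n))\,dt\Big|\\
\le\delta_n+\bar\mu|J|\Big[L\delta_n+|T|\big(L\bar\mu|J|+Ce^{-\gamma L}+L/n\big)\Big].
\end{multline*}
The expectation here is continuous in $t$, so its limit $\theta_{\bc,i}(\nu_t,u)$ is measurable in $t$. Letting $n\to\infty$,
$$
\Big|a_{\bc,i}(T\times J)-\int_T\nu_t(J,\bc)\,\theta_{\bc,i}(\nu_t,u)\,dt\Big|\le\bar\mu|J||T|\big(L\bar\mu|J|+Ce^{-\gamma L}\big).
$$
Apply this to the pieces of a partition of $J$ and sum. Let the mesh go to zero, using Lemma~\ref{lem-theta}(c), and then let $L\to\infty$. This gives
$$
a_{\bc,i}(T\times J)=\int_T\int_J\nu_t(x,\bc)\,\theta_{\bc,i}(\nu_t,x)\,dx\,dt .
$$
Up to $o(r)$ events, servers in $B$ enter an $A$-stable configuration only through arrivals and leave it only through departures. So \eqref{eq-ode} holds after integration over any $T\times J$. Define $p(t,x)$ as $p(0,x)$ plus the time integral of the right side. This is a version of $p$, and by Fubini's theorem it has the stated properties.
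\end{proof}

Equation \eqref{eq-ode} can be written as $\partial_tp(t,x)=p(t,x)M(t,x)$. Here $M(t,x)$ is the generator of a Markov chain on the $A$-stable configurations, which jumps from $\bk$ to $\bk-\be_j+\be_i$ at rate
$$
k_j\mu_j\,\theta_{\bk-\be_j,i}(\nu_t,x).
$$
By Lemma~\ref{lem-theta}(b), it jumps only between neighbors, and all these rates lie in $[\theta_0\min_j\mu_j,\ \bar\mu]$. In particular, for almost every $x$, the mass that $p(t,x)$ gives to each saturated class does not depend on $t$.

\begin{lem}\label{lem-osgood}
Let $p$ and $p'$ be two solutions of \eqref{eq-ode} on $\R\times B$, with values in the probability vectors on the $A$-stable configurations, and with the same intensity $\nu^0$ on $[0,x_0]$. Suppose that for almost every $x\in B$ they give the same mass to each saturated class. Then $p(\cdot,x)=p'(\cdot,x)$ for almost every $x\in B$.
\end{lem}

\begin{proof}
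Let $M$ and $M'$ be the corresponding generators. Put $f=p-p'$ and
$$
\Delta(x)=\int_{x_0}^x\sup_t\|f(t,u)\|_1\,du .
$$
By Lemma~\ref{lem-theta}(c), the entries of $M(t,x)-M'(t,x)$ are at most $C\varphi(\Delta(x))$ in absolute value, for all $t$.

Fix a typical $x$. We have $\partial_tf=fM+p'(M-M')$, and $f$ sums to zero over each class. Each class is connected, and the rates of $M$ are bounded above and below. So the transition probabilities of $M$ over a unit time interval, within each class, are bounded below by a positive constant. By Doeblin's argument there is $\zeta>0$, independent of $t$ and $x$, such that
$$
\|f(t+1,x)\|_1\le(1-\zeta)\|f(t,x)\|_1+C\varphi(\Delta(x)).
$$
Taking the supremum over $t\in\R$ gives $\sup_t\|f(t,x)\|_1\le C\zeta^{-1}\varphi(\Delta(x))$. Thus $\Delta$ is Lipschitz, $\Delta(x_0)=0$, and $\Delta'\le C\varphi(\Delta)$ almost everywhere. Since $\int_0^1dz/\varphi(z)=\infty$, this forces $\Delta\equiv0$.
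\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Any time shift of $p$ also solves \eqref{eq-ode} on $B$, with the same $\nu^0$ and the same class masses. By Lemma~\ref{lem-osgood}, $p$ is constant in time on $B$, which is (S1) for $y$. For $i\in A$ we have $b_i(y)\ge\beta/\bar\mu-\kappa\veps>0$, so $A(x)=A$ on $B$. Then Lemma~\ref{lem-stable} gives (S2), and Lemma~\ref{lem-D} gives (S3). So $y$ is settled. As the settled locations form a closed interval, this interval is $[0,2]$, and the first assertion follows.

Assume now the condition of Theorem~\ref{th-unique}. Given two FSPs, let $x_0$ be the largest location up to which their profiles agree. If $A(x_0)=\emptyset$, both are empty beyond $x_0$, so $x_0=2$. Otherwise they have the same $\nu^0$, $A$ and $B$, and both give full mass to the only saturated $A$-class. By Lemma~\ref{lem-osgood} they agree on $B$, a contradiction. So there is a single profile, which we call $p^{\FF}$.

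Every $x_0<q^{\FF}$ starts a block $B$ on which, almost everywhere, $p^{\FF}(x)$ is the invariant distribution of an irreducible chain on the $A(x)$-stable configurations. This gives the positivity property.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-general} and \ref{th-unique}]
Along any regular sequence,
\begin{equation}\label{eq-uniform}
\sup_{t\in[\tau_r,2\tau_r]}\ \inf_{p\in\cg}\|P^r(t)-p\|\to0 .
\end{equation}
Otherwise we could choose times $t_r$ that produce an FSP contradicting Proposition~\ref{prop-main}. Therefore \eqref{eq-uniform} holds in probability. Taking the stationary process gives the first claim of Theorem~\ref{th-general} and the lower bound on $Q^r(\infty)$.

Let $\delta\in(0,1)$. By \eqref{eq-uniform}, with probability tending to one, at every time in $[\tau_r,2\tau_r]$ there is an empty server with location at most $q_++\delta$. On this event no customer is placed beyond $q_++\delta$ during that interval. The expected number of customers present at time $\tau_r$ who are still present at $2\tau_r$ is at most $r\exp(-\tau_r\min_i\mu_i)$, which tends to zero. Hence $\pr\{U^r(2\tau_r)\le(q_++\delta)r\}\to1$, and Theorem~\ref{th-general} follows.

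Under the condition of Theorem~\ref{th-unique}, the same argument works with $\cg$ replaced by $\{p^{\FF}\}$. Finally, by Little's law the blocking probability of type $i$ in the first $\lfloor xr\rfloor$ servers is
$$
1-\rho_i^{-1}\,\E\sum_{\bk}k_iP^r_{\bk}(\infty,x).
$$
By bounded convergence this tends to $b_i(x)/\rho_i$.
\end{proof}

\section{Proof of Theorems~\ref{th-ordered} and \ref{th-vector}}
\label{sec-ratios}

\begin{proof}[Proof of Theorem~\ref{th-ordered}]
Let $A\ne\emptyset$ and $i=\min A$. Exchanging its customers for type $i$, one at a time, connects any $\bk\in\bar\ck_A$ to $|\bk|\be_i$. So the $A$-classes are the sets $\{\bk\in\bar\ck_A:|\bk|=m\}$, $0\le m\le m_i$. Only the one with $m=m_i$ is saturated, and Theorem~\ref{th-unique} applies.

For $i<j$, a server that can take type $j$ can also take type $i$. Since Poisson arrivals see time averages, type $i$ is blocked no more often than type $j$. So $b_i(x)/\rho_i\le b_j(x)/\rho_j$, which completes the proof of (i).

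Note that $m_1\ge\cdots\ge m_I$. A server at $x<q^{\FF}$ holds $m_{i(x)}$ customers, all with types at least $i(x)$. Hence
$$
q^{\FF}=\int_0^{q^{\FF}}\sum_i\sum_{\bk}\frac{k_i\,p^{\FF}_{\bk}(x)}{m_{i(x)}}\,dx\le\sum_i\frac{\rho_i}{m_i}.
$$
Under \eqref{eq-sep} the only $A(x)$-stable configuration is $m_{i(x)}\be_{i(x)}$, so equality holds. This proves (ii). Substituting an optimal solution of \eqref{eq-lp}, we get
\begin{equation}\label{eq-weight}
q^{\FF}\le\sum_i\frac{\rho_i}{m_i}\le q^*\max_{\bk\in\ck}\sum_i\frac{k_i}{m_i},
\end{equation}
which gives the ``if'' part of (iii).

For the converse, choose loads with $\rho_i>\kappa\sum_{j<i}\rho_j$ for all $i$. Fix $i$, and let $[0,x_i)$ be the possibly empty interval on which $m_{i(x)}>m_i$. Each server there holds a customer of a type smaller than $i$, so $x_i\le\sum_{j<i}\rho_j$. Then $b_i(x_i)\ge\rho_i-\kappa x_i>0$. Just to the right of $x_i$, type $i$ is therefore active and $m_{i(x)}=m_i$. By the positivity in Theorem~\ref{th-unique}, the configuration $m_i\be_i$ has positive mass in $p^{\FF}$.

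Suppose $q^{\FF}=q^*$. Then $\xi_{\bk}=\int_0^2p^{\FF}_{\bk}(x)\,dx$ is optimal in \eqref{eq-lp}. Let $(\eta_i)$ be an optimal dual solution, so that $\sum_ik_i\eta_i\le1$ for all $\bk\in\ck$. Complementary slackness gives $\eta_i=1/m_i$ for every $i$, and the condition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-vector}]
We use two known facts. First, on a static list of $d$-dimensional items whose optimal packing has $\mathrm{OPT}$ bins, First-Fit uses at most $(d+7/10+o(1))\,\mathrm{OPT}$ bins as $\mathrm{OPT}\to\infty$ \cite{GGJY}. Second, if positive numbers $\sigma^{(1)},\ldots,\sigma^{(N)}$ have sum at most $1$, then $\sum_j1/\lfloor1/\sigma^{(j)}\rfloor\le h_\infty$ \cite{BC,LL}. The second fact and \eqref{eq-weight} give the bound for $d=1$.

Let $p$ be a greedy profile, and let $R$ be large. For each zone $J$ of $p$, from left to right, and each $\bk$, form $\lfloor R\int_Jp_{\bk}(x)\,dx\rfloor$ bins with configuration $\bk$. List their items bin by bin. The type of each item is active in the zones of all earlier bins, so the item fits into none of them. Static First-Fit therefore reproduces this packing, and uses $Rq(p)-O(1)$ bins. The list has at most $R\rho_i$ items of type $i$, so $\mathrm{OPT}\le Rq^*+O(1)$. Letting $R\to\infty$ gives $q(p)\le(d+7/10)\,q^*$.

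For the lower bound we construct ordered instances that satisfy \eqref{eq-sep}, with loads proportional to a single feasible configuration $\bk^*$. For these, Theorem~\ref{th-ordered}(ii) gives $q^{\FF}/q^*\ge\sum_ik^*_i/m_i$.

For $d=1$, take the sizes $1/37,\ 1/9,\ 1/4,\ 1/2$, each increased by $10^{-4}$, and $\bk^*=(1,2,1,1)$. Before the increase the total size of $\bk^*$ is $1331/1332$, so $\bk^*$ is feasible. We have $(m_1,\ldots,m_4)=(36,8,3,1)$. Condition \eqref{eq-sep} holds because each of the four fractions is at least twice the previous one. The ratio is at least
$$
\frac1{36}+\frac28+\frac13+1=1+\frac{11}{18}.
$$

Given such an instance in dimension $d$, with $|\bk^*|=N$, add a coordinate. For a large integer $K$, give every old type the size $2/K$ in the new coordinate. Add a new smallest type, with size $1/K$ in the new coordinate and $0$ in the others, and add $K-2N$ such customers to $\bk^*$. The new $\bk^*$ is feasible, and the instance is ordered. The old $m_i$ do not change, and the new type has $m=K$. Condition \eqref{eq-sep} still holds, since $(K-1)/K+2/K>1$. So $\sum_ik^*_i/m_i$ increases by $1-2N/K$, which is arbitrarily close to $1$. Induction on $d$ completes the proof.
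\end{proof}

\section{Discussion}
\label{sec-discussion}

Departures allow a system to undo bad placements, and the algorithms of \cite{StZh2015,StZh2021,St2024} use this to reach an optimal packing. Under First-Fit departures also reorganize the packing, but toward a different goal. With ordered types, each server maximizes its number of active customers, whatever their sizes, as in the greedy heuristic for set cover. By Theorem~\ref{th-unique}, the inefficiency also appears in finite systems. With $xr$ servers and $q^*<x<q^{\FF}$, First-Fit blocks a positive fraction of the customers, although a fixed allocation of configurations to servers would block a vanishing fraction.

Several questions remain open.
\begin{itemize}
\item When more than one $A$-class is saturated, Theorem~\ref{th-general} does not say how the servers are divided among these classes. Transitions between them are too rare to be seen on the fluid scale. In this case we have not shown that the limit is deterministic, or that $(U-Q)/r$ vanishes.
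\item We have not determined the exact worst-case ratio. The loss in the one-dimensional upper bound comes from \eqref{eq-weight}, which ignores the larger customers placed in the zones of smaller ones. Closing the gap calls for quantitative information on the solution of \eqref{eq-ode}.
\item The proof uses that there are finitely many types, so that near a given location all active types pass at rates bounded away from zero. Continuous size distributions, as well as non-exponential service times, would need further ideas.
\end{itemize}

\end{document}
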